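\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[scale=.8]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{assumption}{Assumption}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\Phi}{\varPhi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ddr}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf A short proof of the weak convergence of continuous-state
branching processes with large immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foucart and Yuan proved that a continuous-state branching process with a finite
reproduction mean and a very heavy-tailed immigration converges, after a nonlinear
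renormalisation, to an extremal shot noise process in the Skorokhod space. We give a
short proof, in which the convergence of the semigroups is read off the Laplace
transform of the process. It involves no generator and no convergence of point
processes, and it covers all the regimes at once.
\end{abstract}

\noindent{\bf Key words.} Continuous-state branching process, Immigration,
Extremal shot noise process, Feller semigroup, Laplace transform, Regular variation.

\section{Introduction and main results}

The purpose of this note is to give a short proof of the main theorem of Foucart and
Yuan \cite{FY} on continuous-state branching processes with immigration (CBIs). The law
of such a process $Y$, introduced by Kawazu and Watanabe \cite{KW}, is specified by a
branching mechanism $\Psi$ and an immigration mechanism $\Phi$, see
Section~\ref{sec:CBI}. We assume throughout that $\Phi\not\equiv0$ and that
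$b:=\Psi'(0+)$ is finite.

When the immigration has no logarithmic moment, the size of the population is governed
by a few huge arrivals, and it has to be renormalised in a nonlinear way. Limit theorems
at a single time go back to Pinsky \cite{Pinsky} and, for Galton--Watson processes, to
Pakes \cite{Pakes}. They were developed for CBIs by Foucart, Ma and Yuan \cite{FMY}.

We know of two approaches to the functional limit. Iksanov and Kabluchko \cite{IK} treat
Galton--Watson processes. They start from the convergence of the point process of
arrivals, and then control the path of each large family and the total contribution of
the small ones, distinguishing between subcritical, critical and supercritical
reproduction. Foucart and Yuan \cite{FY} treat CBIs by the convergence of generators.
They replace $\Phi$ by a smooth equivalent, estimate its first two derivatives, and pass
to the immigration measure by a Tauberian theorem. They then study the four terms of the
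generator, away from $0$ and near $0$, and conclude by an approximation in a core of the
limiting generator. The proof below needs none of these steps.

\medskip
\textbf{Notation.} We write $\Longrightarrow$ for weak convergence in the space
$\mathbb{D}$ of c\`adl\`ag paths from $[0,\infty)$ to $[0,\infty)$, with Skorokhod's
$J_1$ topology. The space of continuous functions on $[0,\infty)$ that vanish at $\infty$
is denoted by $C_0$, and its supremum norm by $\|\cdot\|$. We agree that $1/0=\infty$ and
$1/\infty=0$, and that the value at $\infty$ of a monotone function is its limit. A
function $R$ is regularly varying at $\infty$ with index $\delta$ if
$R(\theta w)/R(w)\to\theta^\delta$ as $w\to\infty$ for every $\theta>0$, and slowly
varying if $\delta=0$. If moreover $R$ is monotone, then by squeezing
\begin{equation}\label{eq:RV}
R(w')/R(w)\longrightarrow\theta^{\delta}
\quad\text{when } w\to\infty \text{ and } w'/w\to\theta\in(0,\infty).
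\end{equation}
No other property of regular variation will be used.

\medskip
The limiting processes are defined as follows. Let $\mu(\ddr x):=\ddr x/x^2$, and let
$\mathcal{N}$ be a Poisson point process on $(0,\infty)^2$ with intensity
$\ddr u\,\mu(\ddr x)$. Denote its atoms by $(u,\xi_u)$, and put $\xi_u:=0$ if there is no
atom at time $u$. For $\gamma\in\mathbb{R}$, the extremal shot noise process
$\mathrm{ESN}(\gamma,\mu)$, see Dombry \cite{Dombry} and Foucart and Yuan \cite{FYesn}, is
\begin{equation}\label{eq:ESN}
M_s:=\sup_{0\leq u\leq s}\big(\xi_u-\gamma(s-u)\big),\qquad s\geq0.
\end{equation}
The times of the atoms being dense, for $s>0$ the supremum may be restricted to them. For
$\gamma=0$, $M$ is an extremal process.

\begin{assumption}[$\mathbb{H}_0$]
The function $x\mapsto x\Phi(e^{-x})$ is regularly varying at $\infty$ and tends to a
limit $c\in(0,\infty]$.
\end{assumption}

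\begin{theorem}\label{thm:main}
Assume $\mathbb{H}_0$. Let $(Y_t,t\geq0)$ be a $\mathrm{CBI}(\Psi,\Phi)$ with
$b>-\infty$ and an arbitrary initial law. Let $F=\Phi$ or, more generally, let $F$ be a
non-decreasing function equivalent to $\Phi$ at $0$. Then
\begin{equation}\label{eq:main}
\left(\frac{1}{tF(1/Y_{st})},\,s\geq0\right)
\underset{t\to\infty}{\Longrightarrow}(M_s,s\geq0),
\end{equation}
where $M$ is an $\mathrm{ESN}(b/c,\mu)$.
\end{theorem}

\begin{remark}
The assumption $\mathbb{H}$ of \cite{FY} is that $x\Phi(e^{-x})$ is regularly varying and
equivalent to a non-decreasing function. It implies $\mathbb{H}_0$, so that
Theorem~\ref{thm:main} contains the main theorem of \cite{FY}, both in the Log case
$c<\infty$ and in the Super-log case $c=\infty$.
\end{remark}

\begin{remark}\label{rem:F}
If $F$ has jumps, the process on the left of \eqref{eq:main} may fail to be c\`adl\`ag.
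We show, for every $F$, that its uniform distance on compact intervals to a c\`adl\`ag
process converging weakly to $M$ tends to $0$ in probability. This gives \eqref{eq:main}
as soon as the paths lie in $\mathbb{D}$, and is its meaning otherwise.
\end{remark}

The same proof applies to subordinators under a weaker assumption. Under this assumption,
the convergence of the finite-dimensional laws is obtained in \cite{FY}. The analogous
functional limit theorem for random walks is due to Kasahara \cite{Kasahara}.

\begin{theorem}[Subordinators]\label{thm:sub}
Let $Y$ be a subordinator whose Laplace exponent $\Phi$ is slowly varying at $0$, and let
$F$ be as above. Then \eqref{eq:main} holds with $M$ an $\mathrm{ESN}(0,\mu)$.
\end{theorem}

The proof rests on the following observation. On the scale of \eqref{eq:main}, the
function $y\mapsto e^{-\lambda y}$ is almost the indicator of an interval, and the flow
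generated by $\Psi$ is almost a translation at speed $b/c$. The Laplace transform
\eqref{eq:laplace} of the CBI then turns, factor by factor, into the distribution function
\eqref{eq:cdf} of the ESN. This remains true when the starting point varies with $t$. The
semigroups therefore converge uniformly, and for Feller processes this implies
convergence in $\mathbb{D}$.

The passage from Laplace transforms to distribution functions is the method used in
\cite[Section 3.2]{FMY} for a fixed starting point and a single time. Deducing a
functional limit from the convergence of semigroups is also a familiar device for
branching processes, see for instance Li \cite{Li} and Foucart and Rebotier \cite{FR}. Our
contribution is to combine the two by letting the starting point vary. The final exchange
of equivalent renormalisations follows the same idea as in \cite{FY}.

\section{Background on CBI and ESN processes}

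\subsection{Continuous-state branching processes with immigration}\label{sec:CBI}

We refer to \cite{KW} and \cite{Li} for the facts recalled here. The function $\Phi$ is
the Laplace exponent of a subordinator. It is continuous and strictly increasing, with
$\Phi(0)=0$. The function $\Psi$ is the Laplace exponent of a spectrally positive L\'evy
process with finite mean. It is convex and $C^1$ on $[0,\infty)$, with $\Psi(0)=0$. In
particular, $\Psi(q)/q\geq b$ for all $q>0$, and $\Psi(q)/q\to b$ as $q\to0$.

The $\mathrm{CBI}(\Psi,\Phi)$ is the c\`adl\`ag Feller process on $[0,\infty)$ such that,
for $y,r\geq0$ and $\lambda>0$,
\begin{equation}\label{eq:laplace}
\E_y\big[e^{-\lambda Y_r}\big]
=e^{-yv_r(\lambda)}\exp\left(-\int_0^r\Phi(v_p(\lambda))\,\ddr p\right),
\end{equation}
where $\partial_rv_r(\lambda)=-\Psi(v_r(\lambda))$ and $v_0(\lambda)=\lambda$. By
uniqueness, the solution of this equation never reaches $0$. Integrating the derivative of
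its logarithm, we get
\begin{equation}\label{eq:flow}
v_r(\lambda)=\lambda\exp\left(-\int_0^r
\frac{\Psi(v_p(\lambda))}{v_p(\lambda)}\,\ddr p\right)\leq\lambda e^{-br}.
\end{equation}

\subsection{Extremal shot noise processes}

Let $M$ be given by \eqref{eq:ESN}, and set $\zeta(s):=\max(0,-\gamma s)$. Note that
$M_0=0$ and $M_s\geq\zeta(s)$. The next lemma is contained in \cite[Section 2]{FYesn}. We
recall its proof, which is elementary.

\begin{lemma}\label{lem:ESN}
The process $M$ is a c\`adl\`ag Feller process with semigroup
$Q_sf(x):=\E\big[f\big((x-\gamma s)\vee M_s\big)\big]$. For $s>0$ and $z>\zeta(s)$,
\begin{equation}\label{eq:cdf}
\PP\big((x-\gamma s)\vee M_s\leq z\big)
=\one_{\{x\leq z+\gamma s\}}\exp\left(-\int_0^s\frac{\ddr u}{z+\gamma u}\right),
\end{equation}
and this probability tends to $0$ as $z\downarrow\zeta(s)$.
\end{lemma}

\begin{proof}
For $z>\zeta(s)$, one has $M_s\leq z$ if and only if $\mathcal{N}$ has no atom in
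$\{(u,\xi):u\leq s,\ \xi>z+\gamma(s-u)\}$. This set has intensity
$\int_0^s\ddr u/(z+\gamma u)$, whence \eqref{eq:cdf}. The integral tends to $\infty$ as
$z\downarrow\zeta(s)$, since $\zeta(s)+\gamma u$ vanishes at $u=0$ or at $u=s$. It tends
to $0$ as $z\to\infty$, and also as $s\to0$ for fixed $z>0$. Thus $M_s$ is finite, and
$M_s\to0$ in probability as $s\to0$.

The function $s\mapsto M_s+\gamma s=\sup_{u\leq s}(\xi_u+\gamma u)$ is non-decreasing. It
is right-continuous, because the times of the atoms above any positive level do not
accumulate. Splitting the supremum at time $s$ gives
$M_{s+r}=(M_s-\gamma r)\vee M'_r$, where $M'$ is the copy of $M$ built from the atoms
after time $s$. Hence $(Q_s)$ is a semigroup, and $M$ is the associated Markov process
started from $0$. Finally, $Q_sC_0\subset C_0$ by dominated convergence, and
$\|Q_sf-f\|\to0$ as $s\to0$ for $f\in C_0$, since $f$ is uniformly continuous and
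$|(x-\gamma s)\vee M_s-x|\leq|\gamma|s+M_s$.
\end{proof}

\subsection{Convergence of Feller processes}

We shall use the following classical theorem, see Ethier and Kurtz
\cite[Chapter 4, Theorem 2.5]{EK} or Kallenberg
\cite[Theorem 19.25, (ii)$\Rightarrow$(iv)]{Kallenberg}. The proof in \cite{FY} ends with
the implication (i)$\Rightarrow$(iv) of the same theorem, in which the hypothesis bears on
the generators.

\begin{theoremA}
Let $X^n$, $n\geq1$, and $X$ be c\`adl\`ag Feller processes on $[0,\infty)$, with
semigroups $(P^n_s)$ and $(Q_s)$. Suppose that $X^n_0\to X_0$ in law, and that
$\|P^n_sf-Q_sf\|\to0$ for each fixed $s>0$ and $f\in C_0$. Then $X^n\Longrightarrow X$.
\end{theoremA}

\section{Proofs}

Until Section~\ref{sec:sub}, we assume $\mathbb{H}_0$ and we set $\gamma:=b/c$. Limits in
$t$ are taken along an arbitrary sequence tending to $\infty$.

\subsection{Preparatory results on the renormalisation function}

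Define
\[
G(y):=\frac{1}{\Phi(1/y)}-\frac{1}{\Phi(\infty)}
\qquad\text{and}\qquad g_t(y):=\frac{G(y)}{t}.
\]
The constant is subtracted so that $g_t$ is an increasing homeomorphism of $[0,\infty)$.
As $G(y)\sim1/\Phi(1/y)$ when $y\to\infty$, we have:
\begin{equation}\label{eq:basic}
\text{if } g_t(y_t)\to z\in(0,\infty),\quad\text{then } y_t\to\infty
\text{ and } t\Phi(1/y_t)\to1/z.
\end{equation}
By $\mathbb{H}_0$, the increasing function $R(w):=G(e^w)$ is regularly varying at $\infty$
with some index $\delta$, and $w/R(w)\to c$. In particular $\delta=1$ if $c<\infty$.
Applying \eqref{eq:RV} with $w=\ln y$ and $w'=\ln(\theta y)$, we see also that $G$ is
slowly varying at $\infty$.

The first lemma says that $g_t$ turns exponential functions into indicators.

\begin{lemma}\label{lem:indicator}
Suppose that $g_t(y_t)\to z\in(0,\infty)$, and let $\epsilon\in(0,1)$. For $t$ large
enough,
\[
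\one_{\{g_t(y)\leq z-\epsilon\}}-\epsilon\ \leq\ e^{-y/y_t}\ \leq\
\one_{\{g_t(y)\leq z+\epsilon\}}+\epsilon\qquad\text{for all } y\geq0.
\]
\end{lemma}

\begin{proof}
Since $G$ is slowly varying, $g_t(\epsilon y_t)$ and $g_t(y_t/\epsilon)$ both tend to $z$.
Take $t$ so large that they lie in $(z-\epsilon,z+\epsilon)$. If $g_t(y)\leq z-\epsilon$,
then $y\leq\epsilon y_t$ and $e^{-y/y_t}\geq1-\epsilon$. If $g_t(y)>z+\epsilon$, then
$y\geq y_t/\epsilon$ and $e^{-y/y_t}\leq e^{-1/\epsilon}\leq\epsilon$.
\end{proof}

The second one says that $g_t$ turns exponential growth into translation.

\begin{lemma}\label{lem:shift}
Suppose that $g_t(y_t)\to z\in(0,\infty)$ and $a_t\to a\in\mathbb{R}$, with $z+a/c>0$.
Then $g_t(y_te^{ta_t})\to z+a/c$.
\end{lemma}

\begin{proof}
Let $w_t:=\ln y_t$, which tends to $\infty$. Since $R(w_t)\sim tz$ and $w_t/R(w_t)\to c$,
we have $t/w_t\to1/(cz)$. Hence $(w_t+ta_t)/w_t\to\theta:=1+a/(cz)>0$, and by
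\eqref{eq:RV},
\[
g_t(y_te^{ta_t})=g_t(y_t)\,\frac{R(w_t+ta_t)}{R(w_t)}\longrightarrow z\theta^{\delta}.
\]
Now $\delta=1$ if $c<\infty$, and $\theta=1$ if $c=\infty$. In both cases
$z\theta^\delta=z\theta=z+a/c$.
\end{proof}

\subsection{Convergence of semigroups}

We first apply Lemma~\ref{lem:shift} to the flow \eqref{eq:flow}.

\begin{lemma}\label{lem:flow}
Let $s>0$, $z>\zeta(s)$ and $\lambda_t:=1/g_t^{-1}(z)$. Then
\[
g_t\big(1/v_{st}(\lambda_t)\big)\longrightarrow z+\gamma s
\qquad\text{and}\qquad
\int_0^{st}\Phi(v_r(\lambda_t))\,\ddr r\longrightarrow\int_0^s\frac{\ddr u}{z+\gamma u}.
\]
\end{lemma}

\begin{proof}
Set $a:=\min(0,bs)$ and $m_t:=\lambda_te^{-ta}$. By \eqref{eq:flow},
$v_r(\lambda_t)\leq m_t$ for all $r\leq st$. As $z+a/c=z-\zeta(s)>0$,
Lemma~\ref{lem:shift} gives $g_t(1/m_t)\to z-\zeta(s)$. By \eqref{eq:basic}, $m_t\to0$ and
$t\Phi(m_t)$ is bounded.

It follows that $\Psi(v_r(\lambda_t))/v_r(\lambda_t)\to b$ uniformly in $r\leq st$. For
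fixed $u\in[0,s]$, \eqref{eq:flow} then reads
$1/v_{ut}(\lambda_t)=\lambda_t^{-1}e^{ta_t}$ with $a_t\to bu$. Since $z+\gamma u>0$,
Lemma~\ref{lem:shift} and \eqref{eq:basic} yield
\[
g_t\big(1/v_{ut}(\lambda_t)\big)\longrightarrow z+\gamma u
\qquad\text{and}\qquad
t\Phi(v_{ut}(\lambda_t))\longrightarrow\frac{1}{z+\gamma u}.
\]
The first claim is the case $u=s$. The second follows by the change of variable $r=ut$
and dominated convergence, since $t\Phi(v_{ut}(\lambda_t))\leq t\Phi(m_t)$.
\end{proof}

Let $Z^{(t)}_s:=g_t(Y_{st})$. As $g_t$ is a homeomorphism of $[0,\infty)$, the process
$Z^{(t)}$ is a c\`adl\`ag Feller process. Denote its semigroup by $(P^{(t)}_s,s\geq0)$.

\begin{proposition}\label{prop:semigroup}
For all $s>0$ and $f\in C_0$, $\|P^{(t)}_sf-Q_sf\|\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Set $Q_sf(\infty):=0$, so that $Q_sf$ is continuous on the compact space $[0,\infty]$. It
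is enough to show that
\begin{equation}\label{eq:moving}
P^{(t)}_sf(x_t)\longrightarrow Q_sf(x)
\quad\text{whenever } x_t\in[0,\infty)\text{ and } x_t\to x\in[0,\infty].
\end{equation}
Indeed, if the claim failed, $|P^{(t)}_sf(x_t)-Q_sf(x_t)|$ would stay away from $0$ along
some sequence $(t,x_t)$ with $t\to\infty$, and a subsequence along which $x_t$ converges
would contradict \eqref{eq:moving}.

Fix such $x_t$ and $x$, and start $Y$ from $g_t^{-1}(x_t)$. Let
$H(z):=\PP((x-\gamma s)\vee M_s\leq z)$, so that $H\equiv0$ if $x=\infty$. By
\eqref{eq:cdf}, $H$ is continuous on the open set
$U:=\{z>\zeta(s):z+\gamma s\neq x\}$.

\smallskip
\noindent\underline{Step 1}: Laplace transforms. Let $z\in U$ and
$\lambda_t:=1/g_t^{-1}(z)$. By Lemma~\ref{lem:flow}, we may apply
Lemma~\ref{lem:indicator} with $y_t=1/v_{st}(\lambda_t)$, with $z+\gamma s$ in place of
$z$, and with $y=g_t^{-1}(x_t)$. As $\epsilon$ is arbitrary and $x\neq z+\gamma s$, we get
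\[
\exp\big(-g_t^{-1}(x_t)\,v_{st}(\lambda_t)\big)\longrightarrow\one_{\{x\leq z+\gamma s\}}.
\]
This is the limit of the first factor in \eqref{eq:laplace}, and Lemma~\ref{lem:flow}
gives that of the second. Comparing with \eqref{eq:cdf}, we find
\begin{equation}\label{eq:LT}
\E\big[e^{-\lambda_tY_{st}}\big]\longrightarrow H(z).
\end{equation}

\noindent\underline{Step 2}: distribution functions. Apply Lemma~\ref{lem:indicator} with
$y_t=1/\lambda_t$ and $y=Y_{st}$, and take expectations. By \eqref{eq:LT}, for all
$z\in U$ and $\epsilon\in(0,1)$,
\[
\limsup_{t\to\infty}\PP\big(Z^{(t)}_s\leq z-\epsilon\big)-\epsilon\ \leq\ H(z)\ \leq\
\liminf_{t\to\infty}\PP\big(Z^{(t)}_s\leq z+\epsilon\big)+\epsilon.
\]
Use the left inequality at $z+\epsilon$ and the right one at $z-\epsilon$, and let
$\epsilon\to0$. This shows that $\PP(Z^{(t)}_s\leq z)\to H(z)$ for every $z\in U$. By
monotonicity the same holds for $z\leq\zeta(s)$, since $H$ tends to $0$ from the right at
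$\zeta(s)$ by Lemma~\ref{lem:ESN}. The distribution functions thus converge at every point
except possibly one. Hence $Z^{(t)}_s$ converges in law to $(x-\gamma s)\vee M_s$ in
$[0,\infty]$, which proves \eqref{eq:moving}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $Y$ have the given initial law. Then $Z^{(t)}_0=G(Y_0)/t\to0=M_0$ almost surely. By
Lemma~\ref{lem:ESN}, Proposition~\ref{prop:semigroup} and Theorem~A,
\[
Z^{(t)}\underset{t\to\infty}{\Longrightarrow}M.
\]
It remains to replace $G(y)$ by $1/F(1/y)$. These two functions are bounded on bounded
intervals and equivalent at $\infty$. For every $\epsilon>0$ there is therefore a constant
$K$ such that $|1/F(1/y)-G(y)|\leq\epsilon G(y)+K$ for all $y\geq0$. Hence, for any $T>0$,
\[
\sup_{s\leq T}\left|\frac{1}{tF(1/Y_{st})}-Z^{(t)}_s\right|
\leq\epsilon\sup_{s\leq T}Z^{(t)}_s+\frac{K}{t}.
\]
The variables $\sup_{s\leq T}Z^{(t)}_s$ are tight, because $Z^{(t)}$ converges weakly in
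$\mathbb{D}$. As $\epsilon$ is arbitrary, the left-hand side tends to $0$ in probability,
as announced in Remark~\ref{rem:F}. So does the Skorokhod distance between the two
processes, and \eqref{eq:main} follows from Slutsky's lemma
\cite[Theorem 3.1]{Billingsley}. \qed

\subsection{Proof of Theorem \ref{thm:sub}}\label{sec:sub}

A subordinator is a CBI with $\Psi\equiv0$, for which $v_r(\lambda)=\lambda$. The
conclusion of Lemma~\ref{lem:flow}, with $\gamma=0$, is then immediate from
\eqref{eq:basic}. Lemma~\ref{lem:indicator} requires only the slow variation of $G$ at
$\infty$, which follows from that of $\Phi$ at $0$. Proposition~\ref{prop:semigroup} and
Section~\ref{sec:main} depend on $\mathbb{H}_0$ only through these two lemmas, so they
apply unchanged. \qed

\end{document}
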